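# Monotone paths of real-rooted polynomials and the sharp sum of squared logarithms inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We strengthen the sum of squared logarithms inequality, in every dimension, by a remainder term whose constants are all optimal. We determine exactly which functions can replace the squared logarithm in a given dimension, and we derive Muirhead-type inequalities under the same hypothesis. The main tool is a path theorem: any two monic polynomials of the same degree with positive roots can be joined, through polynomials with simple positive roots, by a path along which every coefficient is monotone. This settles a conjecture of Pompe and Neff.

## 1. Known and new results

Let $n\ge2$, let $e_k$ be the $k$-th elementary symmetric polynomial, and let $S\subseteq\{1,\dots,n\}$. For $x,y\in(0,\infty)^n$ write $x\preceq_S y$ if
$$e_k(x)\le e_k(y)\quad(k\in S),\qquad e_k(x)=e_k(y)\quad(k\notin S).$$
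For $S=\{1,\dots,n-1\}$ write simply $x\preceq y$. Put $L(x)=\sum_i(\log x_i)^2$. The *sum of squared logarithms inequality* (SSLI) says that $x\preceq y$ implies $L(x)\le L(y)$.

### Previous work

- Bîrsan, Neff and Lankeit [1] proved the SSLI for $n\le3$, and Pompe and Neff [2] for $n=4$. Borisov, Neff, Sra and Thiel [3] proved it for all $n$. Sra [4] gave a short proof.
- Šilhavý [5] showed that $x\preceq y$ implies $\sum f(x_i)\le\sum f(y_i)$, in all dimensions, if $tf'(t)$ extends to a Pick function on $\mathbb C\setminus(-\infty,0]$. Related results on entropies and fractional powers are in [6, 7, 8].
- Pompe and Neff [2, Theorems 2.3 and 2.4] found a necessary condition on $f$ in a fixed dimension $n$. They showed that it is sufficient if ordered vectors can be joined by a curve along which all $e_k$ are nondecreasing and whose entries are distinct at all but countably many times. They conjectured that such a curve exists in $I^n$ for every open interval $I\subseteq\mathbb R$ [2, Conjecture 2.5]. They proved this for $n\le4$, $I=(0,\infty)$ and fixed $e_n$.

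The proofs for general $n$ avoid this conjecture by using complex roots or special integral representations. They therefore apply only to special analytic functions.

### New results

**Theorem 1 (sharp SSLI).** If $x\preceq y$, then
$$\sum_{i=1}^n(\log y_i)^2-\sum_{i=1}^n(\log x_i)^2\ \ge\ \sum_{k=1}^{n-1}\frac{2n}{k(n-k)}\,\log\frac{e_k(y)}{e_k(x)} .$$
Equality holds only if $y$ is a rearrangement of $x$. The constants are simultaneously optimal: if the inequality holds for all $x\preceq y$ with constants $c_k$, then $c_k\le \frac{2n}{k(n-k)}$ for every $k$.

In the setting of [1], let $P_1,P_2$ be positive definite $3\times3$ matrices with $\det P_1=\det P_2$, $\operatorname{tr}P_1\ge\operatorname{tr}P_2$ and $\operatorname{tr}\operatorname{Cof}P_1\ge\operatorname{tr}\operatorname{Cof}P_2$. Then Theorem 1 reads
$$\|\log P_1\|_F^2-\|\log P_2\|_F^2\ \ge\ 3\log\frac{\operatorname{tr}P_1\,\operatorname{tr}\operatorname{Cof}P_1}{\operatorname{tr}P_2\,\operatorname{tr}\operatorname{Cof}P_2}.$$

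The central result is the following. It assumes no order relation between $x$ and $y$.

**Theorem 2 (monotone paths).** Let $x\ne y$ be vectors in $(0,\infty)^n$ with nondecreasing entries, and let $[\alpha,\beta]$ be the smallest interval containing all these entries. There is a continuous path $z:[0,1]\to[\alpha,\beta]^n$ from $x$ to $y$, smooth except at finitely many times, such that

1. $\alpha<z_1(\tau)<\dots<z_n(\tau)<\beta$ for $0<\tau<1$;
2. each function $\tau\mapsto e_k(z(\tau))$ is monotone.

**Consequently, for every $n\ge 2$, the Pompe–Neff conjecture holds for an open interval $I$ if and only if $0\notin I$.**

Indeed, Theorem 2 covers positive intervals, and the map $x\mapsto-x$ covers negative ones. If $0\in I$, take $y=(\varepsilon,\dots,\varepsilon)$ and $x=-y$ with $\varepsilon>0$ small. Then $e_k(x)\le e_k(y)$ for all $k$. Along a monotone path $e_2$ would be a positive constant and $e_1$ would pass through $0$. This contradicts $e_1^2-2e_2=\sum z_i^2\ge0$.

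Theorem 2 gives an analogue of the Schur–Ostrowski criterion. At a point with distinct entries define
$$D_kF(x)=(-1)^{k-1}\sum_{i=1}^n\frac{x_i^{\,n-k}\,\partial_iF(x)}{\prod_{j\ne i}(x_i-x_j)} .\tag{1}$$

**Theorem 3 (all monotone symmetric functions).** Let $I\subseteq(0,\infty)$ be an open interval. Let $F:I^n\to\mathbb R$ be symmetric and continuous, and $C^1$ on the set of points with distinct entries. Then $F$ is nondecreasing for $\preceq_S$ if and only if $D_kF\ge0$ on that set for all $k\in S$. If all these inequalities are strict, then $F(x)<F(y)$ whenever $x\preceq_S y$ and $y$ is not a rearrangement of $x$.

**Theorem 4 (all replacements for the square).** Let $\varphi$ be continuous on an open interval $J\subseteq\mathbb R$. The inequality
$$\sum_i\varphi(\log x_i)\le\sum_i\varphi(\log y_i)$$
holds for all $x\preceq y$ in $(\exp J)^n$ if and only if, as distributions on $J$,
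$$\prod_{j=1}^{k-1}\Bigl(1-\frac{\partial}{j}\Bigr)\prod_{j=1}^{n-k-1}\Bigl(1+\frac{\partial}{j}\Bigr)\varphi''\ \ge\ 0\qquad(k=1,\dots,n-1).\tag{2}$$

For $n=3$ and smooth $\varphi$, condition (2) is $|\varphi'''|\le\varphi''$. Corollary 9 below shows that the admissible class on $\mathbb R$ shrinks strictly each time $n$ increases. In every dimension it is therefore strictly larger than the class in [5].

Finally, for $a\in\mathbb R^n$ let $M_a(x)=\sum_{\pi\in\mathfrak S_n}\prod_i x_i^{a_{\pi(i)}}$ be the Muirhead sum.

**Theorem 5 (Muirhead sums).**

1. If $\max a_i-\min a_i\le1$ and $x\preceq y$, then $M_a(x)\le M_a(y)$.
2. If in addition all $a_i\ge0$, it suffices that $e_k(x)\le e_k(y)$ for $k=1,\dots,n$.
3. Fix $a_1,\dots,a_r>0$ and put $a=(a_1,\dots,a_r,0,\dots,0)$. Then $M_a$ is nondecreasing for $\preceq$ in every dimension $n\ge r$ if and only if $\max a_i\le1$.

The case $a=(\theta,0,\dots,0)$ is the known power-sum inequality, which gives the SSLI as $\theta\to0$. Fractional-power inequalities of this kind go back to Efroymson, Swartz and Wendroff [7], and no novelty is claimed for $a=(\theta,\dots,\theta,0,\dots,0)$. Theorem 5 allows $n$ different exponents.

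## 2. Proof of Theorem 2

The proof is in the spirit of the work of Arnold, Givental and Kostov [9] on real-rooted polynomials whose first few coefficients are fixed. Here we must allow arbitrary equalities and inequalities on the individual coefficients.

For a real polynomial $P$ of degree at most $n$, define linear forms $e_k(P)$ by
$$P(t)=\sum_{k=0}^n(-1)^ke_k(P)\,t^{n-k}.$$
If $P=\prod(t-x_i)$, then $e_k(P)=e_k(x)$.

Fix $0<\alpha<\beta$. Let $\mathcal P$ be the affine space of monic real polynomials of degree $n$. Let $H\subset\mathcal P$ consist of those with all roots in $[\alpha,\beta]$. It is compact and connected. Let $H^\circ\subset H$ consist of those with $n$ distinct roots in $(\alpha,\beta)$. It is open in $\mathcal P$.

A *box* is a set
$$B=\{P\in\mathcal P:\ l_k\le e_k(P)\le u_k,\ k=1,\dots,n\},$$
where $l_k=u_k$ is allowed. Write $B(P,Q)$ for the smallest box containing $P$ and $Q$.

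We begin with a classical fact.

**Lemma 6.** If a nonzero real polynomial $p$ has only real roots and $b>0$, then all roots of $e^{-b\partial^2}p$ are real and simple.

*Proof.* For real $c$, the operator $1+c\partial$ preserves real-rootedness, by Rolle's theorem. Hence so does $1-c^2\partial^2$, and so does $e^{-b\partial^2}=\lim_N(1-b\partial^2/N)^N$.

Suppose that $q=e^{-b\partial^2}p$ has a root $r$ of multiplicity $m\ge2$. For $0<\varepsilon^2<b$ the polynomial $q_\varepsilon=e^{\varepsilon^2\partial^2}q$ is real-rooted. As $\varepsilon\to0$, the polynomial $\varepsilon^{-m}q_\varepsilon(r+\varepsilon t)$ tends to a nonzero multiple of
$$e^{\partial^2}t^m=t^m+m(m-1)t^{m-2}+\cdots.$$
This limit is real-rooted by Hurwitz's theorem. But the squares of its roots sum to $-2m(m-1)<0$, a contradiction. ∎

The next lemma is the key step. It says that if a polynomial can move at all within $H\cap B$, then it can move strictly inward.

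**Lemma 7.** Let $B$ be a box and let $Z$ be a non-isolated point of $H\cap B$. There are an open neighbourhood $U$ of $Z$ in $H$, a number $\varepsilon>0$, and a continuous map
$$[0,\varepsilon]\times U\to H,\qquad(\tau,P)\mapsto\Phi_\tau(P),$$
smooth in $\tau$ and with $\Phi_0=\mathrm{id}$, such that the following hold for all $P\in U$.

- **(a)** $\Phi_\tau(P)\in H^\circ$ for $\tau>0$.
- **(b)** The function $\tau\mapsto e_k(\Phi_\tau(P))$ is constant if $l_k=u_k$. It is strictly increasing if $e_k(Z)=l_k<u_k$, and strictly decreasing if $l_k<u_k=e_k(Z)$.
- **(c)** Each strict inequality $e_k>l_k$ or $e_k<u_k$ that holds at $Z$ also holds at $\Phi_\tau(P)$.

In particular, $\Phi_\tau$ maps $U\cap B$ into $H\cap B$.

*Proof.* **Step 1: local vector fields.** Write $Z=\prod_cZ_c$, where $Z_c=(t-r_c)^{m_c}$ and the $r_c$ are distinct. The $Z_c$ are coprime. By the inverse function theorem, every $P\in\mathcal P$ near $Z$ factors uniquely as $P=\prod_cP_c$, with $P_c$ monic of degree $m_c$ and near $Z_c$. The factors are smooth local coordinates on $\mathcal P$.

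Attach operators to each $c$ as follows.

- If $\alpha<r_c<\beta$, attach $\partial_t$. If moreover $m_c\ge2$, also attach $-\partial_t^2$, and call this second operator *one-sided*.
- If $r_c=\alpha$ or $r_c=\beta$, put $s=t-\alpha$ or $s=\beta-t$ respectively. Attach only $-(4s\partial_s^2+2\partial_s)$, and call it *one-sided*.

Let $d_c\le m_c$ be the number of operators attached to $c$, and let $d=\sum d_c\le n$. List the operators as $T_1,\dots,T_d$, and let $\mathcal O$ be the set of indices of the one-sided ones.

Each $T_j$ lowers degrees. If $T_j$ is attached to $c$, then
$$V_j(P)=(T_jP_c)\prod_{c'\ne c}P_{c'}$$
is therefore a smooth vector field on $\mathcal P$ near $Z$. For the three types of operator, $V_j(Z)$ is a nonzero multiple of
$$\frac{Z}{t-r_c},\qquad \frac{Z}{(t-r_c)^2},\qquad \frac{Z}{t-r_c},$$
respectively. For $v\in\mathbb R^d$ put $R_v=\sum_jv_jV_j(Z)$. By uniqueness of partial fractions, $R_v\neq0$ when $v\ne0$.

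**Step 2: general position.** Consider the indexed family of linear forms
$$v\mapsto v_j\quad(j\in\mathcal O),\qquad v\mapsto e_k(R_v)\quad(1\le k\le n).\tag{3}$$
We claim that *the members of (3) vanishing at any given $v\ne0$ are linearly independent.*

Suppose that exactly $p$ of the $v_j$ with $j\in\mathcal O$ vanish. The polynomial $R_v$ vanishes at $r_c$ to order at least $m_c-d_c$. This bound increases by one if a one-sided operator is attached to $c$ and its coefficient is zero. So $R_v$ has at least $n-d+p$ positive roots, counted with multiplicity.

By Descartes' rule of signs, at least $n-d+p+1$ of the $n$ numbers $e_1(R_v),\dots,e_n(R_v)$ are nonzero. Thus at most $p+(d-p-1)=d-1$ members of (3) vanish at $v$.

Since this holds for every $v\ne0$, any $d$ members of (3) are independent. The family has at least $n\ge d$ members, so every smaller subfamily is independent too. This proves the claim.

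**Step 3: a nonzero feasible direction.** Let $C$ be the cone of all $v$ satisfying
$$v_j\ge0\ \ (j\in\mathcal O),\qquad e_k(R_v)\ge0\ \text{ if }e_k(Z)=l_k,\qquad e_k(R_v)\le0\ \text{ if }e_k(Z)=u_k.$$
We show that $C\ne\{0\}$. Let $P\in H$ tend to $Z$. Consider one factor $P_c$, and abbreviate $r=r_c$, $m=m_c$.

If $r\in(\alpha,\beta)$, write the roots of $P_c$ as $r+\mu+\eta_i$ with $\sum\eta_i=0$, and put $\sigma=\sum\eta_i^2\ge0$. We have $e_2(\eta)=-\sigma/2$ and $e_j(\eta)=O(\sigma^{3/2})$ for $j\ge3$. Hence
$$P_c=Z_c-\mu\,\partial_tZ_c+\frac{\sigma}{2m(m-1)}\,(-\partial_t^2Z_c)+o(|\mu|+\sigma).$$
The term with $\partial_t^2$ is omitted when $m=1$.

If $r\in\{\alpha,\beta\}$, then $P_c=\pm\prod(s-s_i)$ with $s_i\ge0$. Put $\sigma=\sum s_i\ge0$, and let $T$ be the operator attached to $c$. Since $Ts^m=-2m(2m-1)s^{m-1}$,
$$P_c=Z_c+\frac{\sigma}{2m(2m-1)}\,TZ_c+O(\sigma^2).$$

Multiplying these expansions gives
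$$P-Z=R_v+o(|v|)$$
for a vector $v$ depending on $P$. Here $v_j\ge0$ for $j\in\mathcal O$, and $v\ne0$ if $P\ne Z$. Take a sequence in $(H\cap B)\setminus\{Z\}$ converging to $Z$. Any limit point of the corresponding vectors $v/|v|$ is a unit vector in $C$.

**Step 4: a strictly inward field.** Take $v\in C\setminus\{0\}$ and let $N=\{k:l_k=u_k\}$. The forms $e_k(R_v)$ with $k\in N$ vanish at $v$, so they are independent by Step 2.

Step 2 also lets us assign arbitrary small values to all the forms (3) vanishing at $v$, by a small perturbation of $v$. The other forms keep their signs. We may therefore assume that $e_k(R_v)=0$ for $k\in N$, and that all the other inequalities defining $C$ are strict.

For $P$ near $Z$, the linear map
$$w\mapsto\Bigl(e_k\bigl(\textstyle\sum_jw_jV_j(P)\bigr)\Bigr)_{k\in N}$$
is surjective. Let $w(P)$ be the orthogonal projection of $v$ onto its kernel. Then $w$ is smooth and $w(Z)=v$. Put
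$$V(P)=\sum_jw_j(P)V_j(P).$$
By construction $e_k(V)\equiv0$ for $k\in N$.

Choose disjoint discs centred at the $r_c$, none containing $\alpha$ or $\beta$ except as its centre. Then choose an open neighbourhood $W$ of $Z$ in $\mathcal P$ on which:

- $w_j>0$ for $j\in\mathcal O$;
- each $e_k(V)$ that is nonzero at $Z$ keeps its sign;
- the strict inequalities in (c) persist;
- the roots of each $P_c$ lie in the disc centred at $r_c$.

Let $\Phi_\tau$ be the flow of $V$. Choose $U$ and $\varepsilon$ so that $\Phi_\tau(U)\subset W$ for $0\le\tau\le\varepsilon$. Then (b) and (c) hold.

It remains to prove (a). Along a trajectory, each factor satisfies $\dot P_c=\sum w_jT_jP_c$, summed over the operators attached to $c$.

If $r_c$ is interior and $m_c=1$, the factor is just translated. If $r_c$ is interior and $m_c\ge2$, then
$$P_c(\tau)=e^{a(\tau)\partial_t}\,e^{-b(\tau)\partial_t^2}P_c(0)$$
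with $b(\tau)>0$ for $\tau>0$. By Lemma 6 its roots are real and simple.

If $r_c$ is an endpoint, substitute $s=\xi^2$. Then $4s\partial_s^2+2\partial_s$ becomes $\partial_\xi^2$, and $P_c(0)$ becomes an even real-rooted polynomial in $\xi$. By Lemma 6, for $\tau>0$ the roots in $\xi$ are real and simple. They are nonzero because the polynomial stays even. So the roots in $s$ are positive and simple.

By the choice of the discs, $\Phi_\tau(P)\in H^\circ$ for $\tau>0$. ∎

**Lemma 8.** Any two distinct $P,Q\in H$ lie in a connected subset of $H\cap B(P,Q)$. In particular, neither is isolated in $H\cap B(P,Q)$.

*Proof.* Consider the compact connected subsets $\Gamma\subseteq H$ containing $P$ and $Q$. They form a nonempty family that is compact in the Hausdorff metric. Choose $\Gamma$ minimizing the continuous function
$$\operatorname{width}(\Gamma)=\sum_{k=1}^n\Bigl(\max_\Gamma e_k-\min_\Gamma e_k\Bigr).$$
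Let $B$ be the smallest box containing $\Gamma$, and put $X=H\cap B$. We claim that $B=B(P,Q)$.

Otherwise, for some $k$, either $l_k<\min(e_k(P),e_k(Q))$ or $u_k>\max(e_k(P),e_k(Q))$. The two cases are symmetric, so assume the first. Then $l_k<u_k$, and the compact set $Y=\Gamma\cap\{e_k=l_k\}$ contains neither $P$ nor $Q$.

No point of $\Gamma$ is isolated in $X$, because $\Gamma$ is connected and has more than one point. For $Z\in Y$, take $U,\varepsilon,\Phi$ from Lemma 7. Choose a continuous function $\chi:X\to[0,\varepsilon]$ with $\chi(Z)>0$ and with compact support in $(U\cap X)\setminus\{P,Q\}$. Define
$$\Psi(R)=\Phi_{\chi(R)}(R)\quad(R\in U\cap X),\qquad \Psi(R)=R\quad\text{otherwise}.$$
Then $\Psi:X\to X$ is continuous. It fixes the points where $\chi=0$, including $P$ and $Q$. It strictly increases $e_k$ at the points where $\chi>0$.

Finitely many of the sets $\{\chi>0\}$ cover $Y$. Let $\Gamma'$ be the image of $\Gamma$ under the composition of the corresponding maps $\Psi$. None of these maps decreases $e_k$. A point of $Y$ stays fixed until it meets the first map whose $\chi$ is positive there, and that map strictly increases $e_k$. Hence $e_k>l_k$ on $\Gamma'$.

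Thus $\Gamma'\subseteq X$ is compact and connected, contains $P$ and $Q$, and has smaller width than $\Gamma$. This is a contradiction. ∎

**Proof of Theorem 2.** Put $P=\prod(t-x_i)$ and $Q=\prod(t-y_i)$. We use a variant of the continuation argument in [2, Section 3].

Call a piecewise smooth path starting at $P$ *admissible* if:

- it stays in $B(P,Q)$;
- it lies in $H^\circ$ after the initial time;
- each $e_k$ moves monotonically towards $e_k(Q)$.

The trivial path, defined at a single time, is allowed. Let $\mathcal A$ be the set of endpoints of admissible paths.

Assume first that $Q\in H^\circ$. Choose $Z\in\overline{\mathcal A}$ minimizing $\sum_k|e_k(Z)-e_k(Q)|$, and suppose that $Z\ne Q$. By Lemma 8 we can apply Lemma 7 to $Z$ and the box $B(Z,Q)$.

Along every trajectory starting in $U$, the coordinates with $e_k(Z)=e_k(Q)$ are constant. The others move strictly towards $e_k(Q)$ without reaching it. Any admissible path ending in $U$ can therefore be prolonged by such a trajectory, so $\Phi_\varepsilon(\mathcal A\cap U)\subseteq\mathcal A$. By continuity $\Phi_\varepsilon(Z)\in\overline{\mathcal A}$, which contradicts the choice of $Z$.

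Hence $Q\in\overline{\mathcal A}$. Since $H^\circ$ is open, an admissible path ending close enough to $Q$ can be completed by a straight segment.

If $Q\notin H^\circ$, apply Lemmas 8 and 7 at $Q$ with the box $B(P,Q)$. This gives a monotone trajectory from $Q$ to a point $Q'=\Phi_\varepsilon(Q)\in H^\circ\cap B(P,Q)$, and $Q'\neq P$ by (c). Join $P$ to $Q'$ as above, and then follow this trajectory backwards.

Finally, let $z(\tau)$ list the roots along the path in increasing order. Roots depend continuously on the coefficients, and smoothly where they are simple. ∎

## 3. Proof of Theorem 3

Near a point with distinct entries, $e_1,\dots,e_n$ are smooth coordinates. Differentiating $\sum_k(-1)^ke_kx_i^{n-k}=0$ gives
$$\frac{\partial x_i}{\partial e_k}=\frac{(-1)^{k-1}x_i^{n-k}}{\prod_{j\ne i}(x_i-x_j)}.$$
Thus $D_kF=\partial F/\partial e_k$. Necessity follows by slightly increasing a single coordinate $e_k$ with $k\in S$.

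For sufficiency, let $x\preceq_Sy$. By symmetry we may assume that both have nondecreasing entries, and that $x\neq y$. The path $z$ of Theorem 2 lies in $I^n$. Along it, $e_k$ is nondecreasing for $k\in S$ and constant for $k\notin S$. The function $F\circ z$ is continuous, and at all but finitely many times
$$(F\circ z)'=\sum_{k\in S}D_kF(z)\,(e_k\circ z)'\ge0.$$
So $F(x)\le F(y)$. Some $e_k\circ z$ is nonconstant, which gives the statement about strict inequality. ∎

## 4. Proof of Theorem 1

Let $x$ have distinct entries and let $1\le k\le n-1$. We use the following formula from [3]:
$$D_kL(x)=2\int_0^\infty\frac{t^{n-k-1}}{\prod_i(t+x_i)}\,dt.\tag{4}$$
To check it, write the integrand as $\sum_iA_i/(t+x_i)$, where
$$A_i=\frac{(-x_i)^{n-k-1}}{\prod_{j\ne i}(x_j-x_i)}.$$
The integrand is $O(t^{-2})$ at infinity, so $\sum A_i=0$ and the integral equals $-\sum A_i\log x_i$. Comparison with (1) gives (4).

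By Newton's inequalities, the sequence $E_j=e_j(x)/\binom nj$, $0\le j\le n$, is log-concave. With $\rho=E_{k+1}/E_k$, it follows that $E_j\le E_k\rho^{\,j-k}$ for all $j$. Therefore, for $t>0$,
$$\prod_i(t+x_i)=\sum_j\binom njE_j\,t^{n-j}<E_k\,\rho^{-k}(t+\rho)^n.$$
The inequality is strict because equality of all coefficients would force all $x_i$ to equal $\rho$.

Inserting this into (4) and evaluating a beta integral gives
$$e_k\,D_kL>2\binom nk\rho^k\int_0^\infty\frac{t^{n-k-1}}{(t+\rho)^n}\,dt=2\binom nk\frac{(k-1)!\,(n-k-1)!}{(n-1)!}=\frac{2n}{k(n-k)}.\tag{5}$$

For real constants $c_k$, put $F=L-\sum_{k<n}c_k\log e_k$. Then $D_kF=D_kL-c_k/e_k$. If $c_k=\frac{2n}{k(n-k)}$, these derivatives are positive by (5). Theorem 3 gives the inequality and the equality statement.

Conversely, suppose that the inequality holds with constants $c_k$. Theorem 3 then gives $c_k\le e_kD_kL$ at every point with distinct entries. Let $x\to(1,\dots,1)$ through such points. By (4) and dominated convergence, $e_kD_kL\to\frac{2n}{k(n-k)}$. ∎

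## 5. Proof of Theorem 4

First let $\varphi$ be smooth, and put $F(x)=\sum\varphi(\log x_i)$. As in [2], formula (1) shows that $D_kF$ is the divided difference $g[x_1,\dots,x_n]$ of
$$g(t)=(-1)^{k-1}t^{n-k-1}\varphi'(\log t).$$
By the mean value theorem for divided differences, these are all nonnegative if and only if $g^{(n-1)}\ge0$.

With $\vartheta=t\,d/dt$ we have
$$t^{n-1}(d/dt)^{n-1}=\vartheta(\vartheta-1)\cdots(\vartheta-n+2).$$
Hence
$$g^{(n-1)}(t)=(-1)^{k-1}t^{-k}\Bigl(\prod_{j=-(k-1)}^{n-k-1}(\partial+j)\,\varphi'\Bigr)(\log t).$$
This is $(k-1)!\,(n-k-1)!\,t^{-k}$ times the left side of (2), evaluated at $\log t$. Theorem 3 completes the smooth case.

Now let $\varphi$ be continuous. The relation $\preceq$ is invariant under $(x,y)\mapsto(\lambda x,\lambda y)$ for $\lambda>0$. So both the inequality and condition (2) are preserved by convolving $\varphi$ with a nonnegative mollifier, on a correspondingly smaller interval. Both are also preserved by locally uniform limits. The general case follows. ∎

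Theorem 4 gives a second sharp remainder for the SSLI.

**Corollary 9.** For real $\omega\ne0$ put
$$p_m(\omega)=\prod_{j=1}^m\Bigl(1+\frac{\omega^2}{j^2}\Bigr)^{1/2},\qquad \gamma_n(\omega)=\frac{2}{\omega^2\max_{1\le k<n}p_{k-1}(\omega)\,p_{n-k-1}(\omega)}.$$
If $x\preceq y$, then
$$L(y)-L(x)\ \ge\ \gamma_n(\omega)\,\Bigl|\sum_{j=1}^n\bigl(y_j^{\,\mathrm i\omega}-x_j^{\,\mathrm i\omega}\bigr)\Bigr|.$$
The constant is optimal for every $n$ and $\omega$.

*Proof.* The inequality holds with a constant $\gamma\ge0$ exactly when $\varphi(u)=u^2+\gamma\cos(\omega u+\delta)$ satisfies (2) on $\mathbb R$ for every real $\delta$. For this $\varphi$, the minimum over $u$ of the left side of (2) is
$$2-\gamma\,\omega^2p_{k-1}(\omega)\,p_{n-k-1}(\omega).$$
This is nonnegative for all $k$ exactly when $\gamma\le\gamma_n(\omega)$. ∎

The sequence $\gamma_n(\omega)$ is strictly decreasing in $n$. So $u^2+\gamma_n(\omega)\cos\omega u$ is admissible in dimension $n$ but not in dimension $n+1$. Conversely, admissibility in dimension $n+1$ implies it in dimension $n$, since appending a common positive entry preserves $\preceq$. The admissible classes therefore decrease strictly.

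## 6. Proof of Theorem 5

Let $x_1>\dots>x_n>0$. For $\ell\in\mathbb R^n$ put $A(\ell)=\det(x_j^{\ell_i})_{i,j}$. This function is alternating in $\ell$. By the classical positivity of generalized Vandermonde determinants,
$$A(\ell)\ge0\qquad\text{if }\ \ell_1\ge\dots\ge\ell_n.\tag{6}$$
Let $\Delta=\prod_{i<j}(x_i-x_j)>0$.

Fix $k\in\{1,\dots,n\}$ and define
$$\lambda_i=n-i-1\quad(i\le k),\qquad\lambda_i=n-i\quad(i>k).$$
The numbers $\lambda_i$ with $i\ne k$ are $n-2,\dots,0$, in this order.

Consider the matrix whose $i$-th row is $(x_j^{\lambda_i})_j$ for $i\ne k$, and whose $k$-th row is $(x_j^{\lambda_k+1}\partial_jM_a)_j$. Expanding along the $k$-th row and using (1), its determinant is $\Delta\,D_kM_a$. Thus
$$\Delta\,D_kM_a=\sum_{\pi\in\mathfrak S_n}\operatorname{sgn}(\pi)\Bigl(\prod_ix_{\pi(i)}^{\lambda_i}\Bigr)\,x_{\pi(k)}\partial_{\pi(k)}M_a .$$

Let $b$ run over the $n!$ rearrangements of $a$, counted with multiplicity. For each $\pi$ we have $M_a=\sum_b\prod_ix_{\pi(i)}^{b_i}$. Therefore
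$$\Delta\,D_kM_a=\sum_bb_k\,A(\lambda+b).\tag{7}$$

**Part 1.** Let $k<n$. Then $\lambda_k=\lambda_{k+1}$, so exchanging $b_k$ and $b_{k+1}$ changes the sign of $A(\lambda+b)$. Hence
$$\Delta\,D_kM_a=\sum_{b:\ b_k>b_{k+1}}(b_k-b_{k+1})\,A(\lambda+b).$$
For $i\ne k$ we have $\lambda_i-\lambda_{i+1}=1\ge b_{i+1}-b_i$. So $\lambda+b$ is nonincreasing in every term of this sum. By (6), $D_kM_a\ge0$, and Theorem 3 applies.

**Part 2.** For $k=n$, all gaps $\lambda_i-\lambda_{i+1}$ equal $1$, so every $\lambda+b$ is nonincreasing. If all $a_i\ge0$, every term of (7) is nonnegative. Apply Theorem 3 with $S=\{1,\dots,n\}$.

**Part 3.** Sufficiency follows from Part 1. Suppose that $s=\max a_j>1$. The function $\varphi(u)=e^{su}$ violates (2) for $n=3$, $k=2$. So there are $x\preceq y$ in $(0,\infty)^3$ with $\sum x_i^s>\sum y_i^s$.

Append $N$ entries equal to $c>0$ to both vectors. This gives $x'\preceq y'$ in dimension $n=N+3$. We have
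$$\frac{M_a(z)}{(n-r)!}=\sum_\iota\prod_{j=1}^rz_{\iota(j)}^{a_j},$$
where $\iota$ runs over the injections $\{1,\dots,r\}\to\{1,\dots,n\}$.

Injections avoiding $\{1,2,3\}$ contribute equally for $x'$ and $y'$. Only $O(N^{r-2})$ injections meet $\{1,2,3\}$ more than once. Counting those that meet it exactly once gives
$$\lim_{N\to\infty}\frac{M_a(y')-M_a(x')}{(n-r)!\,N^{r-1}}=c^{a_1+\dots+a_r}\sum_{j=1}^rc^{-a_j}\sum_{i=1}^3\bigl(y_i^{a_j}-x_i^{a_j}\bigr).$$
For small $c$ the terms with $a_j=s$ dominate, so the limit is negative. Thus $M_a$ fails to be nondecreasing for large $n$. ∎
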